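\documentclass[11pt]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Reach}{Reach}
\newcommand{\0}{\emptyset}

\begin{document}

\title{A Short Proof of Approximate Monotonicity of Directed Graph Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the cops and robber game that characterises DAG-width. Kaiser,
  Kreutzer, Rabinovich and Siebertz showed that if $k$ cops capture a shy
  robber weakly monotonically, then $18k^2+3k$ cops capture an arbitrary
  robber monotonically. We give a short, self-contained proof of this theorem
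  with the smaller bound $8k^2+12k$. Its only tool is the submodularity of
  the number of out-neighbours of a vertex set.

  The same proof applies if $k$ cops win the DAG-width game with no
  monotonicity requirement at all. Hence the monotonicity cost of this game
  is at most quadratic, which answers a question left open by those authors.
\end{abstract}

\section{Introduction}

Many width measures of graphs can be described by games in which a team of cops
hunts a robber. A decomposition of small width corresponds to a strategy for
few cops that is \emph{monotone}: ground that has been taken from the robber is
never given back. For tree width, Seymour and Thomas~\cite{ST93} proved that
insisting on monotonicity costs no additional cops.

On digraphs there are several such measures, among them directed tree
width~\cite{JRST01}, DAG-width~\cite{BDHKO12} and Kelly-width~\cite{HK08}, and
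their games behave less well. In the DAG-width game the robber is visible and
runs along directed paths. Kreutzer and Ordyniak~\cite{KO11} found digraphs on
which monotone strategies in this game need about $4/3$ times as many cops as
arbitrary ones. This raised the question whether the number of additional cops,
the \emph{monotonicity cost}, is bounded by a function of the number of cops
needed without monotonicity.

The closest earlier result is due to Kaiser, Kreutzer, Rabinovich and
Siebertz~\cite[Theorem~4.1]{KKRS14}; see also~\cite{AKKRS15}. They introduced
\emph{weak monotonicity}, which protects only those vertices on which a cop has
landed inside the robber's strong component. They showed that if $k$ cops win
weakly monotonically, even against a \emph{shy} robber who never leaves his
component, then $18k^2+3k$ cops win the DAG-width game monotonically. Their
proof develops a theory of minimal blocking sets and a new kind of tree
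decomposition. It then translates the given strategy three times, the last
translation being analysed by an induction on the number of cops.

In this paper we prove their theorem, with the bound $8k^2+12k$, without
translating any strategy. We ask whether the vertex set can be assembled from
the empty set by taking unions and adding single vertices, such that every set
on the way has at most $k$ out-neighbours. If it cannot, the robber escapes
from $k$ cops. If it can, $8k^2+12k$ cops capture him monotonically. In the
first case the robber also escapes from $k$ cops who may ignore monotonicity in
the DAG-width game. So the proof also bounds the monotonicity cost of that
game, a problem that is posed in~\cite{KKRS14} and, to our knowledge, has
remained open.

The treatment of the first case follows the uncrossing method of Robertson and
Seymour~\cite{RS91} and Bienstock and Seymour~\cite{BS91}; see~\cite{AMNT09}
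for a general form, and Bar\'at~\cite{Bar06} and Erde~\cite{Erd17} for directed
path width. In particular, our large sets play the role of a tangle, and
Lemma~\ref{lem:shift} is a variant of the shifting lemma in~\cite{Erd17}.
Extremal minimum separators also underlie the minimal blockers
of~\cite{KKRS14}. In Lemma~\ref{lem:peel} we take a maximal minimiser of a
submodular function minus a modular one, a device familiar from principal
partitions~\cite{Fuj05}. What we believe to be new is the monotone strategy for
the second case and the invariant by which its cops are counted.

\smallskip
\noindent\textbf{Organisation.} Section~\ref{sec:prelims} defines the games.
Section~\ref{sec:main} contains the main theorem and its complete proof. In
Section~\ref{sec:kelly} we deduce that DAG-width is at most quadratic in
Kelly-width.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G$ is a finite digraph with non-empty vertex set $V$. A
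\emph{component} is the vertex set of a strongly connected component. We write
$G-C$ for the subgraph induced by $V\setminus C$, and $\Reach_H(R)$ for the set
of vertices reachable from $R$ in a digraph $H$, including those of $R$.

The \emph{boundary} $\partial X$ of $X\subseteq V$ consists of the vertices
outside $X$ that have an in-neighbour in~$X$. Let $d(X)=|\partial X|$. The
function $d$ is \emph{submodular}:
\begin{equation}\label{eq:sub}
  d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).
\end{equation}
Indeed, for $N(X)=X\cup\partial X$ we have $d(X)=|N(X)|-|X|$, while
$N(X\cup Y)=N(X)\cup N(Y)$ and $N(X\cap Y)\subseteq N(X)\cap N(Y)$.

\paragraph{Graph searching games}
We use the games of~\cite{KKRS14}. A position $(C_i,R_i)$ consists of the set
$C_i$ of vertices occupied by cops and a component $R_i$ of $G-C_i$, which
holds the robber. Initially $C_0=\0$ and the robber chooses $R_0$. In position
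$(C_i,R_i)$ the cops announce a set $C_{i+1}$. The cops on $C_i\cap C_{i+1}$
stay in place, so the robber can reach
\[
  Z_i=\Reach_{G-(C_i\cap C_{i+1})}(R_i).
\]
In the \emph{reachability game} he now chooses any component
$R_{i+1}\subseteq Z_i$ of $G-C_{i+1}$. In the \emph{component game} he is
\emph{shy}: in addition, $R_i$ and $R_{i+1}$ must lie in the same component of
$G-(C_i\cap C_{i+1})$. He is \emph{captured} if he has no legal choice. A
strategy is one for $k$ cops if $|C_i|\le k$ at all times.

\paragraph{Monotonicity}
A play is \emph{cop-monotone} if no vertex is occupied again after the cops
have left it. It is \emph{robber-monotone} if $Z_i=\Reach_{G-C_i}(R_i)$ for all
$i$, so that the set of vertices available to the robber never grows. We call
it \emph{strongly monotone} if it has both properties.

The cops on $C_{j+1}\cap R_j$ are called \emph{chasers}. Let
\[
  M_i=\bigcup_{j<i}(C_{j+1}\cap R_j)
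\]
be the set of vertices that have received a chaser so far. A play is
\emph{weakly monotone} if $Z_i\cap M_i=\0$ for all $i$.

\begin{definition}
  The cops win a play of
  \begin{itemize}[noitemsep]
  \item the \emph{unrestricted game} if they capture the robber in the
    reachability game,
  \item the \emph{strongly monotone game} if they do so and the play is
    strongly monotone,
  \item the \emph{weakly monotone shy game} if they capture the robber in the
    component game and the play is weakly monotone.
  \end{itemize}
\end{definition}

The least number of cops that win the reachability game cop-monotonically is
the \emph{DAG-width} of $G$~\cite{BDHKO12}; as in~\cite{KKRS14}, this serves as
the definition.

\section{Approximate monotonicity of the DAG-width game}\label{sec:main}

\begin{theorem}\label{thm:main}
  Suppose that $k$ cops win on $G$
  \begin{enumerate}[(1),noitemsep]
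  \item the weakly monotone shy game, or
  \item the unrestricted game.
  \end{enumerate}
  Then $8k^2+12k$ cops win the strongly monotone game on $G$.
\end{theorem}

Necessarily $k\ge1$, so $8k^2+12k\le 18k^2+3k$, and part~(1)
implies~\cite[Theorem~4.1]{KKRS14}. We fix $G$ and $k\ge1$ for the rest of this
section.

\subsection{Decomposable sets}

\begin{definition}
  The \emph{decomposable} subsets of $V$ are defined inductively. The empty set
  is decomposable. If $X_0$ and $X_1$ are decomposable, $|S|\le1$, and
  $X=X_0\cup X_1\cup S$ satisfies $d(X)\le k$, then $X$ is decomposable. A set
  is \emph{small} if it is contained in a decomposable set, and \emph{large}
  otherwise.
\end{definition}

The sets $X_0$ and $X_1$ may overlap. For a decomposable $X\neq\0$ we can take
them to be proper subsets of $X$, by looking at the step in which $X$ is first
obtained.

We say that $D\subseteq B$ is \emph{linked in} $B$ if $d(D)\le d(Y)$ whenever
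$D\subseteq Y\subseteq B$.

\begin{lemma}\label{lem:shift}
  If $D$ is linked in $B$ and $X\subseteq B$ is decomposable, then $X\cap D$ is
  decomposable.
\end{lemma}
\begin{proof}
  We have $d(X\cup D)\ge d(D)$, so $d(X\cap D)\le d(X)\le k$
  by~\eqref{eq:sub}. The same holds for every set used in the construction of
  $X$. Intersecting all of them with $D$ gives a construction of $X\cap D$.
\end{proof}

\begin{lemma}\label{lem:union}
  If $X_0$ and $X_1$ are small, $|S|\le1$, and $X=X_0\cup X_1\cup S$ satisfies
  $d(X)\le k$, then $X$ is small.
\end{lemma}
\begin{proof}
  Choose a decomposable $Y_i\supseteq X_i$ with $d(Y_i)$ minimum. A set $W$
  minimising $d$ subject to $X_i\subseteq W\subseteq Y_i$ is linked in $Y_i$.
  It is thus decomposable by Lemma~\ref{lem:shift}, so $d(W)\ge d(Y_i)$. Hence
  every $U\supseteq X_i$ satisfies $d(U\cap Y_i)\ge d(Y_i)$ and,
  by~\eqref{eq:sub}, $d(U\cup Y_i)\le d(U)$. Applying this twice gives
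  $d(X\cup Y_0\cup Y_1)\le d(X\cup Y_0)\le d(X)\le k$. So
  $X\cup Y_0\cup Y_1=Y_0\cup Y_1\cup S$ is decomposable.
\end{proof}

\begin{lemma}\label{lem:component}
  If $Z$ is large, $\partial Z\subseteq C$ and $|C|\le k$, then $Z$ contains a
  large component of $G-C$.
\end{lemma}
\begin{proof}
  No edge of $G-C$ leaves $Z\setminus C$, so this set is a union of components
  of $G-C$. Starting from $\0$, add these components one at a time in reverse
  topological order (sinks first), and then add the vertices of $Z\cap C$ one
  at a time. Every set obtained has its boundary in $C$. If all the components
  were small, then $Z$ would be small by Lemma~\ref{lem:union}.
\end{proof}

\subsection{A strategy for the robber}

\begin{proposition}\label{prop:robber}
  If $V$ is not decomposable, then the robber wins against $k$ cops both in the
  unrestricted game and in the weakly monotone shy game.
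\end{proposition}
\begin{proof}
  The set $V$ is large, so $G$ has a large component by
  Lemma~\ref{lem:component}. If $R_i$ is large, then so is $Z_i$, and
  $\partial Z_i\subseteq C_{i+1}$. By the same lemma,
  \begin{equation}\label{eq:escape}
    Z_i \text{ contains a large component of } G-C_{i+1}.
  \end{equation}
  Thus in the unrestricted game the robber can stay in large components
  forever.

  In the shy game he maintains a stronger invariant: \emph{$R_i$ is a large
  component of $G-M_i$, and no other large component of $G-M_i$ is reachable
  from it in $G-M_i$.} As reachability between components is acyclic, he can
  choose such an $R_0$.

  Let the cops announce $C_{i+1}$. We may assume $Z_i\cap M_i=\0$, as otherwise
  they have lost. A component $Q$ of $G-C_{i+1}$ that meets $Z_i$ lies in
  $Z_i$, and therefore in a component of $G-M_i$ that is reachable from $R_i$
  in $G-M_i$. If $Q$ meets $R_i$ or is large, the latter component must
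  be~$R_i$. Hence $R_i\setminus C_{i+1}$ is a union of components of
  $G-C_{i+1}$, and by~\eqref{eq:escape} one of them is large. They are also the
  components of $G-M_{i+1}$ inside $R_i$, because
  $M_{i+1}=M_i\cup(C_{i+1}\cap R_i)$.

  Among the large ones the robber chooses as $R_{i+1}$ one from which none of
  the others is reachable in $G-M_{i+1}$. This is legal, as
  $R_{i+1}\subseteq R_i$. Any large component of $G-M_{i+1}$ reachable from
  $R_{i+1}$ in $G-M_{i+1}$ lies in $R_i$, by the invariant for $i$, and so it
  equals $R_{i+1}$. Thus the invariant holds for $i+1$.
\end{proof}

\subsection{Tame sets}

If $V$ is decomposable, the cops would like to follow its construction
backwards: with the robber in $X_0\cup X_1\cup S$, they occupy
$\partial X_0\cup\partial X_1\cup S$ and continue in the set $X_i$ that
contains him. The difficulty is that monotonicity may force the cops on
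$X_i\cap\partial X_{1-i}$ to stay, and such cops accumulate. The following
invariant controls the set $J$ of their positions. They will arrive in batches
of size at most $b$, where
\[
  b=4k,\qquad\text{and we put}\qquad
  \varphi(\delta)=\min\{2b\delta,\; b\delta+b-1\}\quad(\delta\in\mathbb Z).
\]
Note that $\varphi$ is increasing, $\varphi(0)=0$, and
$\varphi(\delta)=b\delta+b-1$ for $\delta\ge1$.

\begin{definition}
  Let $B,J\subseteq V$. The set $B$ is \emph{$J$-tame} if there is a chain
  $\0=E_0\subseteq\dots\subseteq E_m=B$ such that, for $1\le r\le m$,
  \begin{equation}\label{eq:tame}
    |J\cap(Y\setminus E_{r-1})|\le\varphi\bigl(d(Y)-d(E_{r-1})\bigr)
    \qquad\text{whenever } E_{r-1}\subseteq Y\subseteq E_r.
  \end{equation}
\end{definition}

Every set is $\0$-tame (take $m=1$), and shrinking $J$ preserves tameness.

\begin{lemma}\label{lem:tame}
  If $B$ is $J$-tame and $X\subseteq B$, then $X$ is $J$-tame and
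  $|J\cap X|\le 2b\,d(X)$.
\end{lemma}
\begin{proof}
  Intersect the chain for $B$ with $X$. Let $E=E_{r-1}$ and
  $X\cap E\subseteq Y\subseteq X\cap E_r$. Then $Y\cap E=X\cap E$.
  By~\eqref{eq:tame} for $Y\cup E$ and by~\eqref{eq:sub},
  \[
    |J\cap(Y\setminus(X\cap E))|\le\varphi\bigl(d(Y\cup E)-d(E)\bigr)
    \le\varphi\bigl(d(Y)-d(X\cap E)\bigr).
  \]
  So $X$ is $J$-tame. For the bound, take $Y=X\cap E_r$, use
  $\varphi(\delta)\le2b\delta$, and sum over $r$.
\end{proof}

The next lemma is the heart of the proof. Every tame set has a top layer that
can absorb a new batch of cops, provided that afterwards at least one vertex of
this layer is discarded.

\begin{lemma}\label{lem:peel}
  Every non-empty $J$-tame set $B$ has a proper subset $D$ such that, for
  $L=B\setminus D$,
  \begin{enumerate}[(1),noitemsep]
  \item $D$ is linked in $B$, and
  \item if $F\subseteq L$ and $|F|\le b$, then every $X\subseteq B$ with
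    $L\not\subseteq X$ is $(J\cup F)$-tame.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take a chain for $B$ without repetitions and let $E=E_{m-1}$. Put
  $g(Y)=b\,d(Y)-|J\cap Y|$. Among the sets $D$ with $E\subseteq D\subsetneq B$
  choose one with $g(D)$ minimum and, subject to this, with $|D|$ maximum. If
  $D\subsetneq Y\subsetneq B$, then $g(Y)>g(D)$, that is,
  \begin{equation}\label{eq:slack}
    0\le|J\cap(Y\setminus D)|<b\,\bigl(d(Y)-d(D)\bigr).
  \end{equation}
  In particular $d(Y)>d(D)$. Condition~\eqref{eq:tame} for $r=m$ and $Y=B$
  gives $g(E)<g(B)+b$. Hence $g(D)<g(B)+b$, that is,
  $0\le|J\cap L|<b\,(d(B)-d(D)+1)$. So $d(B)\ge d(D)$, and (1) holds.

  For (2), note that $D\cup X\subsetneq B$. By Lemma~\ref{lem:tame} it suffices
  to check that the chain
  \[
    E_0\subseteq\dots\subseteq E_{m-1}\subseteq D\subseteq D\cup X
  \]
  satisfies~\eqref{eq:tame} for $J\cup F$. For all steps but the last this is
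  inherited from the chain for $B$, since $F\cap D=\0$. If
  $D\subsetneq Y\subseteq D\cup X$ and $\delta=d(Y)-d(D)$,
  then~\eqref{eq:slack} gives $\delta\ge1$ and
  $|(J\cup F)\cap(Y\setminus D)|\le b\delta-1+b=\varphi(\delta)$.
\end{proof}

\subsection{A strongly monotone strategy for the cops}

The cops maintain a \emph{region} $X\subseteq V$ that contains the robber, such
that their position $C$ satisfies
$\partial X\subseteq C\subseteq X\cup\partial X$. Initially $X=V$. The cops in
$X$ are the \emph{inner} cops.

They use only one operation. To \emph{split} $X$ into two sets
$X_0,X_1\subseteq X$, they keep all cops in place and add cops on the
unoccupied vertices of
\[
  \partial X_0\cup\partial X_1\cup\bigl(X\setminus(X_0\cup X_1)\bigr).
\]
All added cops land in $X$, as $\partial X_i\subseteq X\cup\partial X$. The
robber cannot leave $X$. Unless he is captured, his new component meets some
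$X_i$, and he is confined to $X_i$ because $\partial X_i$ is occupied. This set
becomes the region, and in a second move the cops outside
$X_i\cup\partial X_i$ are removed.

The removal makes no new vertex available to the robber, since $\partial X_i$
stays occupied and no cop in $X_i$ moves. A vacated vertex lies outside all
later regions, so it is never occupied again. Hence \emph{every play in which
the cops only split is strongly monotone.}

\begin{proposition}\label{prop:cops}
  If $V$ is decomposable, then $8k^2+12k$ cops win the strongly monotone game.
\end{proposition}
\begin{proof}
  The cops play in stages. At the start of each stage the region $B$ and a set
  $J$ satisfy the following invariant.
  \begin{enumerate}[(i),noitemsep]
  \item $B=A\cup A'$ for decomposable sets $A$ and $A'$.
  \item All inner cops stand in $J$, the set $B$ is $J$-tame, and
    $|J|\le 8k^2+4k$.
  \end{enumerate}
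  Initially this holds with $B=A=A'=V$ and $J=\0$. We describe a finite stage
  that uses at most $|J|+8k\le 8k^2+12k$ cops and, unless the robber is
  captured, restores the invariant with a region $B^*\subsetneq B$. As $V$ is
  finite, this proves the proposition.

  \medskip\noindent\emph{Layers.}
  All subsets of $B$ are $J$-tame by Lemma~\ref{lem:tame}. Repeated use of
  Lemma~\ref{lem:peel} therefore gives a chain
  $B=D_n\supsetneq\dots\supsetneq D_0=\0$, where $D_{s-1}$ is the set provided
  for $D_s$. Put
  \[
    L_s=D_s\setminus D_{s-1},\qquad A_s=A\cap D_s,\qquad A'_s=A'\cap D_s .
  \]
  Each $D_{s-1}$ is linked in $D_s$. Hence $d(D_s)\le d(B)\le2k$ for all $s$,
  and all $A_s$ and $A'_s$ are decomposable, by Lemma~\ref{lem:shift} and
  downward induction on $s$. The sets
  \[
    F_s=L_s\cap(\partial D_{s-1}\cup\partial A')\qquad\text{and}\qquad
    F'_s=L_s\cap(\partial D_{s-1}\cup\partial A)
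  \]
  have at most $3k$ vertices each.

  \medskip\noindent\emph{Step 1: from two decomposable sets to one.}
  In this step the region is $A_s\cup A'_t$, starting with $s=t=n$. As long as
  $s,t\ge1$, the cops split it into
  \[
    A_{s-1}\cup A'_t\qquad\text{and}\qquad A_s\cup A'_{t-1}.
  \]
  These two sets cover the region, and every split decreases one of the two
  indices.

  Consider a cop added on a vertex $x\in\partial(A_{s-1}\cup A'_t)$. As $x$ is
  in the region, $x\in A_s\setminus A_{s-1}\subseteq L_s$. If $t<s$, then
  $A_{s-1}\cup A'_t\subseteq D_{s-1}$, so $x\in\partial D_{s-1}$. If $t\ge s$,
  then $x\in D_t\setminus A'_t$, so $x\notin A'$ and
  $x\in\partial D_{s-1}\cup\partial A'$. In both cases $x\in F_s$. Moreover,
  $x\notin A_{s-1}\cup A'_t$, so $x$ leaves the region for good as soon as $s$
  decreases. Symmetrically, a cop added on $\partial(A_s\cup A'_{t-1})$ stands
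  in $F'_t$ and ceases to be inner as soon as $t$ decreases.

  Consequently, while the indices are $s,t\ge1$, all inner cops stand in
  $J\cup F_s\cup F'_t$. The boundary of the region needs at most $2k$ further
  cops, so at most $|J|+8k$ are used. By symmetry we may assume that the step
  ends with $t=0$ and $s\ge1$. Then the region is $A_s$, and all inner cops
  stand in $J\cup F_s$.

  \medskip\noindent\emph{Step 2: discarding a vertex of $L_s$.}
  If $L_s\not\subseteq A_s$, the cops do nothing, and we put $B^*=A_s$ and
  $F=F_s$. Otherwise let $Q$ be an inclusion-minimal decomposable set with
  $L_s\subseteq Q\subseteq A_s$. Write $Q=Q_0\cup Q_1\cup S$ with decomposable
  $Q_0,Q_1\subsetneq Q$ and $|S|\le1$. By minimality, neither $Q_0$ nor $Q_1$
  contains $L_s$. The cops split $A_s=A_{s-1}\cup Q$ into
  \[
    A_{s-1}\cup Q_0\qquad\text{and}\qquad A_{s-1}\cup Q_1 .
  \]
  The added cops land in $L_s$, and
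  $L_s\cap\partial(A_{s-1}\cup Q_i)\subseteq F_s\cup\partial Q_i$. So all cops
  stand in $J\cup\partial A_s\cup F_s\cup\partial Q_0\cup\partial Q_1\cup S$,
  and there are at most $|J|+6k+1\le|J|+8k$ of them. Let $B^*=A_{s-1}\cup Q_i$
  be the new region. Of the added cops, only those on
  $\partial(A_{s-1}\cup Q_{1-i})$ can lie in $B^*$. We put
  $F=F_s\cup(L_s\cap\partial Q_{1-i})$.

  \medskip\noindent\emph{The invariant.}
  In both cases $B^*$ is a union of two (possibly equal) decomposable sets,
  $B^*\subseteq A_s\subseteq D_s$, and $L_s\not\subseteq B^*$. In particular
  $B^*\subsetneq B$. All inner cops stand in $J^*=(J\cap A_s)\cup F$, where
  $F\subseteq L_s$ and $|F|\le4k=b$. By Lemma~\ref{lem:peel}(2) for $D_s$, the
  set $B^*$ is $(J\cup F)$-tame, and hence $J^*$-tame. Finally,
  Lemma~\ref{lem:tame} gives $|J^*|\le2b\,d(A_s)+b\le8k^2+4k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
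  Under either hypothesis $V$ is decomposable by
  Proposition~\ref{prop:robber}, so Proposition~\ref{prop:cops} applies.
\end{proof}

\section{Bounding DAG-width in Kelly-width}\label{sec:kelly}

The main application of weak monotonicity in~\cite{KKRS14} is that DAG-width is
at most quadratic in Kelly-width. This also follows directly from the results
above. Given a linear order on $V$, let $X_v$ be the set of vertices reachable
from $v$ in the subgraph induced by $v$ and all smaller vertices. The
\emph{Kelly-width} of $G$ is the minimum of $1+\max_v d(X_v)$ over all linear
orders~\cite{HK08}.

\begin{corollary}
  If $G$ has Kelly-width $k$, then its DAG-width is at most $8k^2+12k$.
\end{corollary}
\begin{proof}
  Fix an optimal order. By Proposition~\ref{prop:cops} it suffices to show that
  $V$ is decomposable. If not, there is a large strongly connected set by
  Lemma~\ref{lem:component}. Choose one whose last vertex $v$ comes as early as
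  possible. It is contained in $X_v$, so $X_v$ is large.
  Lemma~\ref{lem:component} with $C=\partial X_v\cup\{v\}$ gives a large
  strongly connected subset of $X_v\setminus\{v\}$, contrary to the choice
  of~$v$.
\end{proof}

\section{Conclusion}

The numbers of cops needed in the weakly monotone shy game and in the
unrestricted game each bound DAG-width quadratically, and for the same reason:
a win in either game makes the vertex set decomposable. The quadratic term
arises in one place, the estimate $|J\cap A_s|\le 2b\,d(A_s)$ with batch size
$b=4k$. We do not know whether a linear bound holds. Our argument also leaves
open whether bounded DAG-width implies bounded Kelly-width.

\end{document}
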